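\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Up}{\Upsilon}
\newcommand{\bc}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\ck}{\mathcal K}
\newcommand{\cg}{\mathcal G}
\newcommand{\ca}{\mathcal A}
\newcommand{\cj}{\mathcal J}
\newcommand{\ch}{\mathtt H}
\newcommand{\BS}{\hat\Sigma(\g_\lam)}
\renewcommand{\qedsymbol}{$\bullet$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\begin{document}
\title{LS-galleries and MV-cycles: a short proof}
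\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex semisimple group. Gaussent and Littelmann stratified the orbit
$G(\bc[[t]]).\lam$ in the affine Grassmannian by positively folded galleries. They showed
that the closures of the strata of the LS-galleries are the MV-cycles, and that these
galleries form the crystal of the representation $V(\lam)$ of the dual group. We give a short
proof of these results, for every dominant $\lam$ and every choice of minimal gallery. It rests
on two computations with $2\times2$ matrices and a lemma on $\bc^*$-actions. It does not use
Kac--Moody groups, and it assumes neither Deodhar's decomposition nor the dimension theorem
of Mirkovi\'c and Vilonen.
\end{abstract}

\section*{Introduction}

The purpose of this article is to give a short proof of the theorems of Gaussent and
Littelmann \cite{GL} which relate galleries, crystals and the cycles of Mirkovi\'c and
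Vilonen \cite{MV}.

Let $G$ be a connected complex semisimple group with maximal torus $T$ and a fixed set of
positive roots, of half sum $\rho$. Let $U^-$ be the subgroup generated by the negative root
subgroups. Put $\co=\bc[[t]]$, $\ck=\bc((t))$ and $\cg=G(\ck)/G(\co)$. A dominant
co-character $\lam$ determines an orbit $\cg_\lam=G(\co)\lam$, with closure $X_\lam$, and an
irreducible representation $V(\lam)$ of the dual group $G^\vee$.

Choose a minimal gallery $\g_\lam$ from $0$ to $\lam$ in the standard apartment $\ca$ of the
affine building. The galleries of the same type issuing from $0$ are the points of a
Bott--Samelson variety $\BS$. The minimal ones form a subset $\hat\cg_\lam$, which the
target map identifies with $\cg_\lam$. The retraction $r$ centered at $-\infty$ maps $\BS$ to
the finite set $\G(\g_\lam)$ of those galleries which lie in $\ca$. Each $\de\in\G(\g_\lam)$
has a target $e(\de)$ and a dimension $\dim\de$, defined by counting walls. It is an
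\emph{LS-gallery} if it is positively folded and $\dim\de=\la\lam+e(\de),\rho\ra$. The
definitions are recalled in sections~\ref{galleries} and~\ref{operators}. We prove the three
main results of \cite{GL}, under the letters they carry there.

\begin{thmA}
The root operators $e_\al,f_\al$ preserve the set of LS-galleries in $\G(\g_\lam)$. The
colored graph which the $f_\al$ define on this set is connected and isomorphic to the crystal
graph of $V(\lam)$, and $\mathrm{Char}\,V(\lam)=\sum_{\de\ \mathrm{LS}}\exp(e(\de))$.
\end{thmA}

\begin{thmB}
The image of $\hat\cg_\lam$ under $r$ is the set $\G^+(\g_\lam)$ of positively folded
galleries. The fibre $S(\de)\subset\hat\cg_\lam$ over $\de\in\G^+(\g_\lam)$ is the trace of a
Bia{\l}ynicki-Birula cell of $\BS$, and it is an irreducible quasi-affine variety of dimension
$\dim\de$. It is a finite disjoint union of products of copies of $\bc$ and $\bc^*$, and it has a
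canonical dense open subvariety $\bc^a\times(\bc^*)^b$ with $b=\sharp J^-_{-\infty}(\de)$ and
$a+b=\dim\de$.
\end{thmB}

Write $Z(\de)$ for the closure of $S(\de)$ in $X_\lam$.

\begin{thmC}
The set $U^-(\ck)\mu\cap\cg_\lam$ is the disjoint union of the $S(\de)$ with
$\de\in\G^+(\g_\lam)$ and $e(\de)=\mu$. These galleries satisfy
$\dim\de\le\la\lam+\mu,\rho\ra$. The map $\de\mapsto Z(\de)$ is a bijection from the
LS-galleries with target $\mu$ to the MV-cycles, that is, to the irreducible components of
$\overline{U^-(\ck)\mu\cap\cg_\lam}$.
\end{thmC}

In \cite{GL} the combinatorics comes first. Three families of folding operators give the
dimension inequality, and a description of the LS-galleries by chains of Weyl group cosets
links them with paths. The fibres are then studied in charts built from the affine Kac--Moody
group, with the help of \cite{De}, and the equidimensionality of $U^-(\ck)\mu\cap\cg_\lam$ is
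quoted from \cite{MV}. The later accounts \cite{BG,CHS,Wa} build on this plan. Alcove walks
\cite{Sc,PRS,Ha} give a parallel theory, in which the dimension inequality is obtained from
the spherical Hecke algebra.

We proceed in the opposite order. Theorem~B reduces to an identity in $SL_2(\bc)$. A general
lemma on $\bc^*$-actions, applied to Pl\"ucker coordinates, gives the inequality and the
equidimensionality at once, so Theorem~C needs no root operators. Finally, a computation in
$SL_2(\ck)$ gives a closed formula for the effect of a root subgroup on a stratum. This
formula shows both that $e_\al$ preserves LS-galleries and that the resulting graph does not
depend on $\g_\lam$, and Theorem~A follows.

Several of the ideas are borrowed. The product structure of the cells and of the fibres
appears in \cite{BG} and \cite{GL2}. The recursion in Lemma~\ref{local} is Deodhar's
\cite{De}, derived from the same matrix identity as in \cite{PRS}. Lemma~\ref{torus} is an
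abstract form of the hyperplane section argument of \cite[Theorem~3.2]{MV} and of its variant
in \cite[\S VI.3]{FS}. Realizing a root operator by sweeping a cycle with a root subgroup is
an idea of \cite{BG,BGL}. Another expression of the operators by retractions is given in
\cite{PS}, and our formula \eqref{pitman} is a gallery analogue of the Pitman transform
\cite{BBO}. What we add is this formula, the count of the factors $\bc^*$ in
Lemma~\ref{local}, and an arrangement in which these few tools suffice.

Sections~\ref{building} and~\ref{galleries} contain the standard facts and the definitions
that we use. Theorem~B is proved in sections~\ref{variety} and~\ref{fibre}, Theorem~C in
section~\ref{cycles}, and Theorem~A in section~\ref{operators}. No result of \cite{GL} is
assumed. As in \cite{GL}, the last step of Theorem~A uses the theorem of Kashiwara and Joseph
on the path model. Section numbers of \cite{GL} refer to the arXiv text.

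\section{The affine Grassmannian and the building}\label{building}

Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $W$ the Weyl group with longest
element $w_0$, and $X^\vee$ the co-character lattice. For $\be\in\Phi^+$ we parametrize the
root subgroups by $x_\be$ and $x_{-\be}$, the images of the upper and lower unitriangular
matrices under a homomorphism $SL_2\to G$. We denote by $v$ the valuation of $\ck$, with
$v(0)=\infty$.

The apartment $\ca=X^\vee\otimes\mathbb R$ is cut into closed \emph{faces} by the \emph{walls}
$\ch_{\be,n}=\{z\mid\la z,\be\ra=n\}$, where $\be\in\Phi^+$ and $n\in\mathbb Z$. A face lies
\emph{above} (resp.\ \emph{below}) $\ch_{\be,n}$ if $\be>n$ (resp.\ $\be<n$) on its relative
interior. Two faces have the same \emph{type} if they are conjugate under the affine Weyl
group $W^{\mathfrak a}$. For a face $F$ and a vector $\xi$, let $F[\xi]\supset F$ be the face
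that one enters on moving from the interior of $F$ in the direction $\xi$.

The group $G(\ck)$ acts on the affine building $\cj\supset\ca$. We use the following standard
facts \cite{BT,T}.

\begin{itemize}
\item[(F1)] The element $x_\be(f)$ fixes all $z\in\ca$ with $\la z,\be\ra+v(f)\ge0$. For
$\nu\in X^\vee$ and $a\in\ck^*$, the element $\nu(a)$ translates $\ca$ by $-v(a)\nu$. The
group $N_G(T)$ acts on $\ca$ through $W$. The root subgroups and $G(\co)$ preserve types.

\item[(F2)] The stabilizer of $0$ is $G(\co)$, and it is transitive on the apartments
containing $0$. If an element of $G(\co)$ fixes a dominant co-character $\lam$, then it fixes
every point of
$\mathrm{cl}(\lam)=\{z\in\ca\mid 0\le\la z,\be\ra\le\la\lam,\be\ra\ \forall\,\be\in\Phi^+\}$.

\item[(F3)] (Iwasawa decomposition.) Each $U^-(\ck)$-orbit in $\cj$ meets $\ca$ in exactly one
point. The resulting map $r:\cj\to\ca$ is the retraction centered at $-\infty$.

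\item[(F4)] For a face $F\subset\ca$, let $\Phi_F$ be the set of roots $\be$ taking a constant
integer value $\be(F)$ on $F$. The torus $T$ and the elements
$x^F_\be(c)=x_\be(ct^{-\be(F)})$, for $\be\in\Phi_F$ and $c\in\bc$, generate a connected
reductive group $L_F$ with root system $\Phi_F$. Taking stabilizers identifies the faces of
$\cj$ containing $F$ with the parabolic subgroups of $L_F$, and their types with conjugacy
classes. The face $F[\xi]$ corresponds to the subgroup $P_\xi\supset T$ whose roots are the
$\be\in\Phi_F$ with $\la\xi,\be\ra\ge0$.
\end{itemize}

Two faces containing $F$ are \emph{opposite at $F$} if their parabolic subgroups are opposite.
This notion extends to all of $\cj$ and is invariant under $G(\ck)$.

We identify $\cg$ with the orbit $G(\ck)0\subset\cj$. Then $\cg\cap\ca=X^\vee$, the vertex
$\nu$ being the coset of $\nu(t^{-1})$. The projective variety $X_\lam$ is irreducible of
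dimension $\la\lam,2\rho\ra$, and the co-characters $\nu\in X_\lam$ satisfy
$w_0\lam\preceq\nu\preceq\lam$ in the dominance order \cite{Lu}.

\section{Galleries}\label{galleries}

A \emph{gallery} is a sequence of faces of $\cj$
$$
\de=(\{0\}=\G_0'\subset\G_0\supset\G_1'\subset\G_1\supset\cdots\subset\G_p\supset\G'_{p+1})
$$
whose \emph{target} $e(\de)=\G'_{p+1}$ is a point of $\cg$. The $\G_j$ are its \emph{large}
faces and the $\G_j'$ its \emph{small} faces. In \cite{GL} the faces $\G_1',\dots,\G_p'$ have
codimension one in their neighbors; it will be useful not to require this.

A gallery is \emph{combinatorial} if it lies in $\ca$. It then \emph{leaves} a wall $\ch$ at
$j$ if $\G_j'\subset\ch$ and $\G_j\not\subset\ch$, and it does so \emph{upward} or
\emph{downward} according to the position of $\G_j$. It \emph{arrives from above} at $\ch$ if
$\G_{j+1}'\subset\ch$ and $\G_j$ lies above $\ch$. For $\be\in\Phi^+$, the integer part
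functions $\lceil\be\rceil$ and $\lfloor\be\rfloor$ are constant on the interior of each face.
Along the gallery, $\lceil\be\rceil$ goes up by one at each upward departure from a wall
$\ch_{\be,n}$, goes down by one at each arrival from above, and is otherwise unchanged. So,
counting only the walls $\ch_{\be,n}$,
\begin{equation}\label{count}
\sharp\{\text{upward departures}\}-\sharp\{\text{arrivals from above}\}=\la e(\de),\be\ra .
\end{equation}

\begin{dfn}
A gallery is \emph{minimal} if it lies in an apartment, leaves exactly once each wall of this
apartment which separates $0$ from the target, and leaves no other wall. Here a separating wall
may contain $0$, but not the target.
\end{dfn}

The choice of the apartment does not matter. The definition in \cite[\S4]{GL} has a further
condition, on refinements by alcoves. It makes no difference here, since by
Lemma~\ref{straighten} all our minimal galleries of the type of $\g_\lam$ are conjugate
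to $\g_\lam$.

\begin{lem}\label{rising}
A combinatorial gallery with dominant target $\nu$ is minimal if and only if it is
\emph{rising}: it has no downward departure and no arrival from above. Equivalently, none of
the functions $\lfloor\be\rfloor,\lceil\be\rceil$, $\be\in\Phi^+$, ever decreases along it.
\end{lem}

\begin{proof}
The separating walls are the $\ch_{\be,n}$ with $0\le n<\la\nu,\be\ra$, and the gallery has to
leave each of them upward. So it is minimal if and only if it has no downward departure and
exactly $\la\nu,\be\ra$ upward departures for each $\be$. Now apply \eqref{count}.
\end{proof}

Let $\ch_\lam\subset\ca$ be the subspace on which all roots orthogonal to $\lam$ vanish. We fix
a minimal combinatorial gallery $\g_\lam$ with target $\lam$ and faces $\Up_j',\Up_j$, such
that $\dim\Up_j=\dim\ch_\lam$ for all $j$. Being rising, it lies in
$\mathrm{cl}(\lam)\subset\ch_\lam$. So each $\Up_j$ spans $\ch_\lam$ and lies in no wall
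$\ch_{\be,n}$ with $\la\lam,\be\ra>0$. Using Lemma~\ref{rising} again, we get
\begin{equation}\label{straight}
\Up_j=\Up_j'[\lam]=\Up_{j+1}'[-\lam].
\end{equation}

\begin{exam}\label{segment}
Let $0=\tau_0<\dots<\tau_{p+1}=1$ consist of $0$, $1$ and the times $\tau$ at which
$\tau\lam$ lies on a wall not containing the whole segment $[0,\lam]$. Let $\Up_j'$ and $\Up_j$
be the smallest faces containing $\tau_j\lam$ and $[\tau_j,\tau_{j+1}]\lam$. This gallery is
rising and its large faces span $\ch_\lam$, so it is a possible choice of $\g_\lam$.
\end{exam}

Let $\de\in\G(\g_\lam)$, so that $\de$ is combinatorial and its faces have the same types as
those of $\g_\lam$. We abbreviate $\Phi_{\G_j'}$ to $\Phi_j$, with Weyl group $W_j$, and
similarly for other objects attached to $\G_j'$. Write $\G_j=w_j\Up_j$ with
$w_j\in W^{\mathfrak a}$. The map $w_j$ is uniquely determined on $\Up_j$, hence on $\ch_\lam$.
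Its linear part therefore sends $\lam$ to a well defined vector $\xi_j\in W\lam$, the
\emph{$j$-th direction} of $\de$. Since $w_jw_{j-1}^{-1}$ fixes $\G_j'$, we have by
\eqref{straight}
\begin{equation}\label{directions}
\G_j=\G_j'[\xi_j],\qquad\G_{j-1}=\G_j'[-\xi_{j-1}],\qquad\xi_j\in W_j\xi_{j-1}.
\end{equation}
The directions determine $\de$, and those of $\g_\lam$ are all equal to $\lam$.

Without a folding at $\G_j'$, the gallery would continue into $\G_j'[\xi_{j-1}]$. The folding
is positive if $\G_j$ can be reached from this face by reflections in walls through $\G_j'$,
each of which moves the face from below the wall to above it. To express this by directions,
write $\xi\le_F\zeta$ if $\zeta$ is reached from $\xi$ by a possibly empty sequence of steps
$\xi'\mapsto s_\be\xi'$, where $\be\in\Phi_F^+=\Phi_F\cap\Phi^+$ and $\la\xi',\be\ra<0$.

\begin{dfn}
The gallery $\de\in\G(\g_\lam)$ is \emph{positively folded} if $\xi_{j-1}\le_j\xi_j$ for
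$1\le j\le p$. A pair $(\ch,j)$ is \emph{load-bearing} if $\de$ leaves $\ch$ upward at $j$. The
\emph{dimension} of $\de$ is the number of such pairs:
$$
\dim\de=\sum_{j=0}^p\sharp\{\be\in\Phi_j^+\mid\la\xi_j,\be\ra>0\}.
$$
Let $A_{-1}$ be the fundamental alcove and $A_j$ the alcove of $\ca$ containing $\G_j$ which is
nearest to $A_{j-1}$. Then $J^-_{-\infty}(\de)$ is the set of load-bearing pairs $(\ch,j)$ such
that $A_{j-1}$ lies above $\ch$.
\end{dfn}

\section{The variety of galleries}\label{variety}

Let $\BS$ be the set of all galleries in $\cj$ of the type of $\g_\lam$. We denote its elements
by their large faces $(F_0,\dots,F_p)$, which determine the small faces $F_j'$. By (F4), $F_j$
runs through a flag variety once $F_{j-1}$ is given. This makes $\BS$ an iterated bundle of flag
varieties, the Bott--Samelson variety. It is smooth and projective, and the target map
$e:\BS\to\cg$ is a $G(\co)$-equivariant morphism.

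\begin{lem}\label{straighten}
For $g=(F_0,\dots,F_p)\in\BS$ the following are equivalent:
\begin{itemize}
\item[(i)] $g$ is minimal;
\item[(ii)] $g\in G(\co)\g_\lam$;
\item[(iii)] $F_{j-1}$ and $F_j$ are opposite at $F_j'$ for $1\le j\le p$.
\end{itemize}
The target map is an isomorphism from the set $\hat\cg_\lam$ of these galleries onto $\cg_\lam$.
\end{lem}

\begin{proof}
Clearly (ii) implies (i), and it implies (iii) by \eqref{straight}.

Assume (i). By (F2) we may suppose that $g$ is combinatorial with dominant target, hence rising.
Then $\xi_j$ is dominant for $\Phi_j^+$. A $W_j$-orbit contains only one such vector. So
$\xi_0=\lam$, and by induction all $\xi_j=\lam$, which means $g=\g_\lam$.

Assume (iii). Acting by $G$, we arrange that $F_0=\Up_0$. Suppose that $F_i=\Up_i$ for $i<j$.
The parabolic subgroup of $F_j$ is opposite to $P_{-\lam}\subset L_{\Up_j'}$, so $F_j=u\Up_j$
with $u$ in the unipotent radical of $P_{-\lam}$. By (F1), each root subgroup of this radical
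fixes the closed half-space below a wall through $\Up_j'$. As $\g_\lam$ is rising, these
half-spaces contain $\Up_0,\dots,\Up_{j-1}$. Hence $u\in G(\co)$, and $u^{-1}g$ agrees with
$\g_\lam$ up to the index $j$. By induction we obtain (ii).

By (F2), an element of $G(\co)$ fixing $\lam$ fixes $\g_\lam$. So $\hat\cg_\lam\to\cg_\lam$ is a
bijective equivariant morphism of homogeneous complex varieties, hence an isomorphism.
\end{proof}

For $\de\in\G(\g_\lam)$ consider the unipotent groups
$$
N_j=\prod_{\be\in\Phi_j^+,\ \la\xi_j,\be\ra>0}x_{-\be}^{\G_j'}(\bc)\ \subset\ L_j\cap U^-(\ck),
\qquad 0\le j\le p.
$$
Their product is an affine space of dimension $\dim\de$. For $u_j\in N_j$ we put
$\bar u_j=u_0u_1\cdots u_j$, and $\bar u_{-1}=1$.

\begin{prop}\label{cell}
The map $(u_0,\dots,u_p)\mapsto(\bar u_0\G_0,\dots,\bar u_p\G_p)$ is an isomorphism from
$N_0\times\dots\times N_p$ onto $C(\de)=r^{-1}(\de)\subset\BS$. For any regular anti-dominant
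co-character $\eta$, this fibre is the Bia{\l}ynicki-Birula cell
$\{g\mid\lim_{\tau\to0}\eta(\tau)g=\de\}$.
\end{prop}

\begin{proof}
Since $u_j$ fixes $\G_j'$, the formula defines a morphism to $\BS$. Conversely, let
$(F_0,\dots,F_p)\in\BS$, and suppose that $\G_i$ and $u_i$ have been found for $i<j$. The face
$\bar u_{j-1}^{-1}F_j$ contains $\G_j'$. By the Bruhat decomposition for $L_j$, it equals
$u_j\G_j$ for a unique face $\G_j\subset\ca$ and a unique $u_j$ in the corresponding group
$N_j$. So the morphisms attached to the various $\de$ are injective, and their images partition
$\BS$.

The image attached to $\de$ retracts to $\de$ by (F3). It also flows to $\de$, because
$\eta(\tau)$ acts by conjugating the $u_j$ and contracts each $N_j$ to $1$. It is therefore both
the fibre and the cell. The cell is a smooth locally closed subvariety \cite{BB}, so our
bijective morphism onto it is an isomorphism.
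\end{proof}

\section{The fibre over a positively folded gallery}\label{fibre}

Fix a face $F\subset\ca$ and two co-characters $\xi,\zeta$ which are conjugate under the Weyl
group of $L_F$. In the flag variety of conjugates of $P_\xi$, let $C_\zeta$ be the Schubert cell
$(L_F\cap U^-(\ck))\cdot P_\zeta$. By Chevalley's description of the Bruhat order, $P_\xi$ lies
in $\overline{C_\zeta}$ if and only if $\xi\le_F\zeta$. Let $\Omega_\xi=P_{-\xi}\cdot P_\xi$ be
the open set of subgroups opposite to $P_{-\xi}$, and put
$$
Y(\xi,\zeta)=\Omega_\xi\cap C_\zeta,\qquad
n(\xi,\zeta)=\sharp\{\be\in\Phi_F^+\mid\la\xi,\be\ra<0<\la\zeta,\be\ra\}.
$$

\begin{lem}\label{local}
The open subset $Y(\xi,\zeta)$ of $C_\zeta$ is non-empty if and only if $\xi\le_F\zeta$. It is
then a finite disjoint union of locally closed subvarieties $\bc^a\times(\bc^*)^b$, one of which
is open and has $b\le n(\xi,\zeta)$.
\end{lem}

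\begin{proof}
The set $\Omega_\xi$ is an open neighborhood of $P_\xi$, and $\xi(\tau)$ contracts it to $P_\xi$
as $\tau\to\infty$. So it meets the $T$-stable set $C_\zeta$ if and only if
$P_\xi\in\overline{C_\zeta}$. This is the first claim.

For the second we use induction on $\dim C_\zeta$, the case of a point being trivial. Let $\al$
be the first simple root of $\Phi_F^+$ with $\la\zeta,\al\ra>0$. We work in the corresponding
$SL_2\to L_F$, and represent the reflection $s=s_\al$ by
$\dot s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The map
$(c,y)\mapsto x^F_{-\al}(c)\dot s\,y$ is an isomorphism $\bc\times C_{s\zeta}\to C_\zeta$. If
$\la\xi,\al\ra\ge0$, then $x^F_{-\al}(c)\in P_{-\xi}$ preserves $\Omega_\xi$, so
\begin{equation}\label{rec1}
Y(\xi,\zeta)\simeq\bc\times Y(s\xi,s\zeta).
\end{equation}
If $\la\xi,\al\ra<0$, we write for $c\ne0$
$$
x^F_{-\al}(c)\,\dot s=\begin{pmatrix}0&1\\-1&c\end{pmatrix}
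=\begin{pmatrix}c^{-1}&1\\0&c\end{pmatrix}\begin{pmatrix}1&0\\-c^{-1}&1\end{pmatrix}.
$$
The first factor preserves $\Omega_\xi$ and the second preserves $C_{s\zeta}$. So the parts
$c\ne0$ and $c=0$ give a decomposition
\begin{equation}\label{rec2}
Y(\xi,\zeta)=\big(\bc^*\times Y(\xi,s\zeta)\big)\ \sqcup\ Y(s\xi,s\zeta).
\end{equation}
The first part is open. It is non-empty if $Y(\xi,\zeta)$ is, because $C_\zeta$ is irreducible.

To finish the induction, we check that $n(s\xi,s\zeta)=n(\xi,\zeta)$ in \eqref{rec1} and
$n(\xi,s\zeta)<n(\xi,\zeta)$ in \eqref{rec2}. The root $\al$ is never counted by
$n(\,\cdot\,,s\zeta)$, and it is counted by $n(\xi,\zeta)$ exactly in case \eqref{rec2}. The
other positive roots are permuted by $s$, which settles \eqref{rec1}. In case \eqref{rec2}, take
an $s$-orbit $\{\be,\be'\}$ among them, with $\be'\in\be+\mathbb N\al$. Then
$\la\xi,\be'\ra\le\la\xi,\be\ra$ and $\la\zeta,\be\ra\le\la\zeta,\be'\ra$. Hence, if
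$n(\xi,s\zeta)$ counts one root of the orbit, then $n(\xi,\zeta)$ counts $\be'$; and if it counts
both, then so does $n(\xi,\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\de\in\G(\g_\lam)$. By Lemma~\ref{straighten}, the gallery
$(\bar u_0\G_0,\dots,\bar u_p\G_p)$ is minimal if and only if $u_j\G_j$ is opposite to
$\G_{j-1}$ at $\G_j'$ for all $j\ge1$. By \eqref{directions} this means that
$u_j\cdot P_{\xi_j}\in\Omega_{\xi_{j-1}}$. Since $N_j\simeq C_{\xi_j}$, Proposition~\ref{cell}
gives
$$
S(\de)=C(\de)\cap\hat\cg_\lam\ \simeq\ N_0\times\prod_{j=1}^pY_j(\xi_{j-1},\xi_j).
$$
This is an open subset of an affine space of dimension $\dim\de$. By Lemma~\ref{local} it is
non-empty exactly when $\de$ is positively folded, and then it decomposes as required.

The open piece has at most $\sum_{j\ge1}n_j(\xi_{j-1},\xi_j)$ factors $\bc^*$. This sum counts
the pairs $(\ch,j)$ with $\G_j'\subset\ch$ and both $\G_{j-1}$ and $\G_j$ above $\ch$. They all
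belong to $J^-_{-\infty}(\de)$, because $A_{j-1}\supset\G_{j-1}$. Since
$\sharp J^-_{-\infty}(\de)\le\dim\de$, we reach exactly $\sharp J^-_{-\infty}(\de)$ factors
$\bc^*$ by removing $0$ from the first few factors $\bc$. The subvariety obtained is canonical
in the same sense as in \cite{GL}: once the root subgroups are numbered and parametrized, no
choice is involved.
\end{proof}

\begin{rem}
If $\lam$ is regular and the faces $\G_1',\dots,\G_p'$ have codimension one, then each $Y_j$ is
a point, $\bc$ or $\bc^*$, the last case occurring exactly at the foldings. So $S(\de)$ is
defined in $C(\de)$ by the non-vanishing of the root coordinates at the foldings.

In \cite[\S11]{GL} the open subvariety is described by the non-vanishing of root coordinates for
singular $\lam$ as well. This description needs a correction, which \eqref{rec1} and
\eqref{rec2} supply. Indeed, take $G=SL_4$ and $\lam=(1,1,-1,-1)$, and let $\de$ run along the
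edge from $0$ to $-\lam/2$ and back. Then $C(\de)$ is the space of $2\times2$ matrices, the root
coordinates are the four entries, and $S(\de)=GL_2(\bc)$. A matrix with non-zero entries need
not be invertible. Here the recursion gives the two pieces $\bc^2\times(\bc^*)^2$ and
$\bc\times(\bc^*)^2$.
\end{rem}

\section{LS-galleries and MV-cycles}\label{cycles}

Let $\bc^*$ act linearly on a finite dimensional space $V=\bigoplus_aV_a$, with weight $a$ on
$V_a$. The \emph{weight} of a fixed point $x\in\mathbb P(V)$ is the weight of the line $x$.

\begin{lem}\label{torus}
Let $X\subset\mathbb P(V)$ be an irreducible closed $\bc^*$-stable subvariety of dimension $d$
with finitely many fixed points. Suppose that their weights are among $d+1$ numbers
$a_0>a_1>\dots>a_d$. If $x\in X$ is a fixed point of weight $a_i$, then its attracting set
$\{y\in X\mid\lim_{\tau\to0}\tau\cdot y=x\}$ is locally closed of pure dimension $i$.
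\end{lem}

\begin{proof}
The limit of a point is given by its non-zero component of lowest weight. Put
$X_i=X\cap\mathbb P(\bigoplus_{a\ge a_i}V_a)$ and $X_{-1}=\emptyset$, so that $X_d=X$. Choose a
linear form $l_i$ on $V_{a_i}$ which vanishes at none of the fixed points of weight $a_i$ in $X$,
and extend it by zero on the other weight spaces. Then $X_{i-1}=X_i\cap\{l_i=0\}$.

Thus $X_i$ is cut out of $X$ by $d-i$ equations, so its components have dimension at least $i$.
It is projective and becomes empty after $i+1$ further linear equations, so they have dimension
at most $i$. On $X_i\setminus X_{i-1}$ the limit map is a linear projection with finite image.
Its fibres, which are the attracting sets, are therefore open in $X_i$.
\end{proof}

\begin{thm}[Mirkovi\'c--Vilonen]\label{pure}
For $\mu\in X^\vee\cap X_\lam$, the variety $U^-(\ck)\mu\cap X_\lam$ has pure dimension
$\la\lam+\mu,\rho\ra$.
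\end{thm}

\begin{proof}
We use the lattice model of $\cg$ \cite{Lu}. Let $\Lambda=\mathrm{Lie}(G)\otimes\co$. For large
$N$, the map $gG(\co)\mapsto\mathrm{Ad}(g)\Lambda/t^N\Lambda$ is an injective $T$-equivariant
morphism from $X_\lam$ to a Grassmannian of subspaces of $t^{-N}\Lambda/t^N\Lambda$. Compose it
with the Pl\"ucker embedding. Since $X_\lam$ is projective, we get a homeomorphism onto a closed
subvariety $X\subset\mathbb P(V)$, which is enough to compute dimensions.

The subspace attached to a co-character $\nu$ contains each root $\be$ as a $T$-weight with
multiplicity $N+\la\nu,\be\ra$. So a co-character $\eta$ acts on its Pl\"ucker line with weight
$$
(\nu,\eta)=\sum_{\be\in\Phi}\la\nu,\be\ra\la\eta,\be\ra .
$$
This is a rational $W$-invariant scalar product. We can therefore choose $\eta$ with
$(\,\cdot\,,\eta)=-c\la\,\cdot\,,\rho\ra$ for some $c>0$, and such an $\eta$ is regular
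anti-dominant. Then $\eta(\tau)u\nu\to\nu$ as $\tau\to0$, for all $u\in U^-(\ck)$. By (F3), the
fixed points of $\eta$ in $X_\lam$ are the co-characters $\nu\in X_\lam$, and their attracting
sets are the $U^-(\ck)\nu\cap X_\lam$.

Put $a_i=c(\la\lam,\rho\ra-i)$. The fixed point $\nu$ has weight $a_i$ with
$i=\la\lam+\nu,\rho\ra=\la\nu-w_0\lam,\rho\ra$. This is an integer between $0$ and
$\la\lam,2\rho\ra=\dim X$, so Lemma~\ref{torus} applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
The retraction commutes with the target map. So (F3) and Theorem~B show that
$U^-(\ck)\mu\cap\cg_\lam$ is the disjoint union of the $S(\de)$ with $e(\de)=\mu$. Being open in
$U^-(\ck)\mu\cap X_\lam$, it is empty or of pure dimension $\la\lam+\mu,\rho\ra$. The $S(\de)$
are finite in number, locally closed, and irreducible of dimension $\dim\de$. Hence
$\dim\de\le\la\lam+\mu,\rho\ra$, and the components of the closure are the $Z(\de)$ for which
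equality holds. They are distinct because the $S(\de)$ are disjoint.
\end{proof}

\section{Root operators}\label{operators}

Fix a simple root $\al$, and write $h(z)=\la z,\al\ra$ and $\ch_n=\ch_{\al,n}$. Let
$\de\in\G(\g_\lam)$ have target $\nu$, and let $m$ be the least integer such that $\ch_m$
contains a small face of $\de$. Thus $m\le0$ and $m\le h(\nu)$.

\begin{dfn}\label{defop}
If $m<0$, let $k$ be the first index with $\G_k'\subset\ch_m$, and $j$ the last index before $k$
with $\G_j'\subset\ch_{m+1}$. The gallery $e_\al\de$ is obtained by reflecting
$\G_j,\dots,\G_{k-1}$ in $\ch_{m+1}$ and translating the later faces by $\al^\vee$.

If $m<h(\nu)$, let $j$ be the last index with $\G_j'\subset\ch_m$, and $k$ the first index after
$j$ with $\G_k'\subset\ch_{m+1}$. The gallery $f_\al\de$ is obtained by reflecting
$\G_j,\dots,\G_{k-1}$ in $\ch_m$ and translating the later faces by $-\al^\vee$.
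\end{dfn}

In both cases the faces to be reflected lie between $\ch_m$ and $\ch_{m+1}$. So $e_\al$ raises
$m$ by one and $f_\al$ lowers it by one, and in the new gallery the other operator is defined by
the same indices $j,k$. The two operators are therefore inverse to each other.

We will obtain $e_\al$ from the groups $E_n=\{x_\al(ct^{-n})\mid c\in\bc\}$, which lie in
$G(\co)$ for $n\le0$. Matrices now act through the homomorphism $SL_2(\ck)\to G(\ck)$ attached
to $\al$.

\begin{lem}\label{sl2}
If $M\in SL_2(\ck)$ has first row $(a,b)$, then for all $z\in\ca$
$$
r(Mz)=z-\min\{v(a),\,v(b)+h(z)\}\,\al^\vee .
$$
\end{lem}

\begin{proof}
Matrices with the same first row differ by a left factor in $x_{-\al}(\ck)$, which does not
affect $r$. If $v(a)\le v(b)+h(z)$, we may thus take $M=\al^\vee(a)\,x_\al(b/a)$. Otherwise we
take $M=\al^\vee(b)\,\dot s_\al\,x_{-\al}(a/b)$. In each case the last factor fixes $z$, and (F1)
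gives the formula.
\end{proof}

\begin{prop}\label{sweep}
Let $\de$ be positively folded and $n\le0$. Let $m_i$ be the least $l$ such that $\de$ leaves
$\ch_l$ upward at some index $\le i$, with $m_i=\infty$ if there is none. Moving the points of
each face $\G_i$ by
\begin{equation}\label{pitman}
z\ \longmapsto\ z+\big(n-\min\{n,\,m_i,\,h(z)\}\big)\,\al^\vee
\end{equation}
produces a positively folded gallery $\de_n$, and $E_nZ(\de)\subset Z(\de_n)$.
\end{prop}

\begin{proof}
Write $U^-(\ck)=R\rtimes x_{-\al}(\ck)$, where $R$ is the product of the other negative root
subgroups. Since $\al$ is simple, $x_\al(\ck)$ normalizes $R$. Let
$g=(\bar u_0\G_0,\dots,\bar u_p\G_p)\in S(\de)$ and $x=x_\al(ct^{-n})$. If $\de$ leaves a wall
$\ch_l$ upward at $i$, then $u_i\in R\,x_{-\al}(c_it^l)$, where $c_i$ is one of the coordinates
on $N_i$. Otherwise $u_i\in R$. So $\bar u_i\in R\,x_{-\al}(\varphi_i)$, where $\varphi_i$ is the
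sum of these monomials up to the index $i$. For $z\in\G_i$ we get
$$
r(x\bar u_iz)=r\big(x\,x_{-\al}(\varphi_i)\,z\big),
$$
and the matrix $x\,x_{-\al}(\varphi_i)$ has first row $(1+ct^{-n}\varphi_i,\ ct^{-n})$.

Recall that $S(\de)$ is open in $N_0\times\dots\times N_p$. So for $(c,g)$ in a dense open subset
of $\bc\times S(\de)$ we have $c\neq0$ and no leading terms cancel, that is,
$v(1+ct^{-n}\varphi_i)=\min\{0,m_i-n\}$ for all $i$. By Lemma~\ref{sl2}, $r(xg)$ is then the
gallery $\de_n$ given by \eqref{pitman}. As $xg$ is minimal, $\de_n$ is positively folded by
Theorem~B, and $xg\in S(\de_n)$. The inclusion follows by density.
\end{proof}

\begin{prop}\label{raise}
Let $\de$ be an LS-gallery.
\begin{itemize}
\item[(i)] No face of $\de$ lies below $\ch_m$, and $Z(\de)$ is stable under $E_n$ for all
$n\le m$.
\item[(ii)] If $m<0$, then $e_\al\de$ is an LS-gallery and
$Z(e_\al\de)=\overline{E_{m+1}Z(\de)}\ne Z(\de)$.
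\end{itemize}
\end{prop}

\begin{proof}
(i) All $m_i$ are at least $m$. So for $n\le m$, the map \eqref{pitman} reflects in $\ch_n$ the
faces lying below $\ch_n$, and fixes the others, including the target.

Take $n=m$ and compare dimensions. The reflection $s_\al$ permutes $\Phi^+\setminus\{\al\}$. So
reflecting a pair $\G_i'\subset\G_i$ changes its number of load-bearing walls only if $\G_i'$
lies in some $\ch_l$. Then $l=m$ by the choice of $m$, and a downward departure from $\ch_m$
becomes an upward one. Hence $\dim\de_m-\dim\de$ is the number of downward departures from
$\ch_m$. By the inequality in Theorem~C there are none. So no face lies below $\ch_m$, and
$\de_n=\de$ for all $n\le m$.

(ii) Take $n=m+1$, and let $j,k$ be the indices defining $e_\al\de$. For $i\ge k$, either
$\G_i\subset\ch_m$, or $\de$ has left $\ch_m$ at an index $\le i$, necessarily upward. So the
minimum in \eqref{pitman} is $m$, and these faces are translated by $\al^\vee$, as is the target.
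For $i<k$ we have $m_i\ge m+1$, so $\G_i$ is reflected in $\ch_{m+1}$ if it lies below this wall,
and is fixed otherwise.

As in (i), $\dim\de_{m+1}-\dim\de$ is the number of downward departures from $\ch_{m+1}$ before
the index $k$. By Theorem~C this number is at most $\la\al^\vee,\rho\ra=1$, and there is such a
departure at $j$. Hence $\de_{m+1}$ is an LS-gallery, and the reflected faces are exactly
$\G_j,\dots,\G_{k-1}$. In other words, $\de_{m+1}=e_\al\de$.

Finally, $Z(\de)\subset\overline{E_{m+1}Z(\de)}\subset Z(e_\al\de)$ are irreducible varieties,
and the dimensions of the outer two differ by one. The first inclusion is strict, because a
general point of the middle term lies in $S(e_\al\de)$ and so not in $S(\de)$. The second is
therefore an equality.
\end{proof}

It remains to recall the path model. Littelmann's operators \cite{Li} on piecewise linear paths
$\pi:[0,1]\to\ca$ with $\pi(0)=0$ are given by Definition~\ref{defop}, with times in place of
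indices and with $m$ the least integer value of $h\circ\pi$. By \cite[Theorem~4.1]{Ka} or
\cite[6.4.27]{J}, the paths which they generate from $\tau\mapsto\tau\lam$ form the crystal graph
of $V(\lam)$, the weight of a path being its endpoint.

\begin{proof}[Proof of Theorem A]
\emph{Stability.} For $e_\al$ this is Proposition~\ref{raise}. For $f_\al$, let $\de^*$ be the
gallery $\de$ read backwards and translated by $-\nu$, as in \cite[\S6]{GL}. Then
$f_\al\de=(e_\al\de^*)^*$. The gallery $\de^*$ has the type of $w_0(\g_\lam^*)$, which is rising
with target $-w_0\lam$, so our results apply to it. Its directions are $-\xi_p,\dots,-\xi_0$, and
$\xi\le_F\zeta$ is equivalent to $-\zeta\le_F-\xi$. So $\de^*$ is positively folded if and only
if $\de$ is. Its upward departures are the arrivals from above of $\de$, so
$\dim\de^*=\dim\de-\la\nu,2\rho\ra$ by \eqref{count}. Thus $\de^*$ is an LS-gallery if and only
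if $\de$ is, and $f_\al$ preserves LS-galleries.

\emph{Connectedness.} Applying operators $e_\al$ as long as possible, we reach an LS-gallery with
$m=0$ for all simple roots. By Proposition~\ref{raise}(i) it lies in the dominant chamber, so
$\xi_0=\lam$. Since $\lam\le_F\zeta$ forces $\zeta=\lam$, this gallery is $\g_\lam$.

\emph{Independence of $\g_\lam$.} By Theorem~C, the vertices of the graph may be identified with
the MV-cycles $Z$. By Proposition~\ref{raise}, $e_\al$ is defined at $Z$ if and only if $Z$ fails
to be stable under some $E_n$ with $n\le0$. It then sends $Z$ to $\overline{E_nZ}$, for the least
such $n$. This description does not mention $\g_\lam$.

\emph{The crystal.} We may now take for $\g_\lam$ the gallery of Example~\ref{segment}. To
$\de\in\G(\g_\lam)$ attach the path $\pi_\de$ given by $\pi_\de(\tau)=w_j(\tau\lam)$ on
$[\tau_j,\tau_{j+1}]$. It is in the interior of $\G_j'$ at time $\tau_j$, and in the interior of
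$\G_j$ between $\tau_j$ and $\tau_{j+1}$. So it determines $\de$, and it lies on a wall exactly
when the corresponding face does. Consequently the map $\de\mapsto\pi_\de$ commutes with $e_\al$
and $f_\al$. It sends $\g_\lam$ to $\tau\mapsto\tau\lam$, so it identifies the graph of
LS-galleries with the crystal graph of $V(\lam)$. All these identifications preserve the target,
which gives the character formula.
\end{proof}

\begin{exam}
Let $G=SL_3$ and let $\lam$ be the highest coroot. Three positively folded galleries end at $0$,
each running twice through one alcove at the origin. The one in the anti-dominant chamber has
dimension $1$. Its two neighbors have dimension $2=\la\lam,\rho\ra$ and give the two MV-cycles of
weight $0$. For $n=0$, formula \eqref{pitman} reflects the first gallery onto one neighbor or the
other, according to the simple root chosen. So its stratum lies in both cycles, as observed at
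the end of \cite{GL}.
\end{exam}

\end{document}
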